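# Exact entropic index and loss of coexistence in the cyclic Lattice Lotka-Volterra model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean nonextensive entropy $S_q$ of a seed growing in $d$ directions in the Lattice Lotka-Volterra model increases linearly in time if and only if $q=1-1/d$. This holds for *every* $d$ and *all* positive reaction rates. The law was known from simulations with $d\le4$ and equal rates. We also prove it for almost every surviving run on more than half of the parameter space, and on part of this set we obtain the exact production rate. The main step shows that a species with a very fast predator and a slower prey can persist only by forming large pure domains. For such rates the only stationary states are mixtures of poisoned lattices, in any dimension. This disproves the conjecture that cyclic competition on the square lattice always leads to coexistence.

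**PACS numbers:** 05.40.-a, 02.50.Ey, 05.65.+b, 82.40.Np

When the region explored by a system grows as a power of time, the Boltzmann-Gibbs entropy grows only logarithmically and its production rate vanishes. A finite rate may be recovered from the nonextensive entropy [1]

$$S_q=\frac{1-\sum_ip_i^q}{q-1}=\sum_ip_i\ln_q\frac1{p_i},\qquad \ln_qu=\frac{u^{1-q}-1}{1-q},\tag{1}$$

where the sums run over $p_i>0$ and $\ln_1=\ln$. The value of $q$ which makes $S_q$ grow linearly is taken as the entropic index of the system [2]. For interacting many-body systems it is usually read from simulations.

The Lattice Lotka-Volterra (LLV) model [3] is one such system. Tsekouras, Provata and Tsallis [4] found $q=0$ for a growing stripe and $q=1/2$ for a growing droplet, that is, $q=1-1/d$ for $d=1,2$. Anteneodo [5] extended the simulations to $d=3,4$. She also explained that the formula follows, regardless of fractality, if the populations grow as $t^d$, as they do when only two species are present. Both studies of growth use equal rates, and the $t^d$ law with three species remained an observation. The rigorous results known to us concern the chain [6,7]. On the square lattice, simulations show a stationary mixture of the three species [3,8,9], and Problem 7 of Durrett [10] asks for a proof that such coexistence always occurs.

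The purpose of this paper is to prove the law $q=1-1/d$, and to show that the assertion of Problem 7 is false. We treat a) the domain formation mode, b) the nucleus growth mode and c) the stripe growth mode.

The reactions of the model are

$$X_1+X_2\xrightarrow{k_s}2X_2,\qquad X_2+S\xrightarrow{k_1}2S,\qquad S+X_1\xrightarrow{k_2}2X_1,\tag{2}$$

with positive rates. We count the empty sites $S$ as a species. At the mean field level the coverages circle around a center for all rates [3], so that description gives no sign of a loss of coexistence.

We realize the model on the lattice $\mathbb Z^d\times(\mathbb Z/L\mathbb Z)^{D-d}$, with $1\le d\le D$ and $L\ge3$. The droplet has $d=D$, and the stripe of [4] has $D=2$, $d=1$. We use the continuous-time form of the Monte Carlo algorithm, in the graphical construction of Harris [11]. Each ordered pair of neighbors $(x,y)$ carries three independent Poisson streams of *arrows*, one per species. Their rates are $k/2D$, with $k=k_2,k_s,k_1$ for $X_1,X_2,S$ respectively. An arrow converts $y$ if $x$ holds the species of the arrow and $y$ holds its prey. A *seed* is a configuration which equals $S$ outside a finite set and contains at least one $X_1$.

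To define the entropy we follow [4] and tile the lattice with windows of side $l$, a divisor of $L$ if $d<D$. Let $n_1(t)$ be the number of $X_1$ particles and $p_i$ the fraction of them in window $i$. We put $S_q=0$ if $n_1=0$. An occupied window has $1/n_1\le p_i\le l^D/n_1$, so Eq. (1) gives $S_q\ge0$ and

$$\ln_q(n_1/l^D)\le S_q\le\ln_qn_1\qquad(n_1\ge1).\tag{3}$$

It is convenient to call the species $\mathsf A,\mathsf B,\mathsf C$, in any of the three ways such that $\mathsf A$ invades $\mathsf B$, $\mathsf B$ invades $\mathsf C$ and $\mathsf C$ invades $\mathsf A$. The respective rates are $a,b,c$. We write $f\asymp g$ if $f/g$ stays between two positive constants at large times. Our results are the following.

**Theorem 1 (domain formation).** *For each lattice and each $0<\delta<1$ there is $M<\infty$ such that, if*

$$c\le(1-\delta)b,\qquad a\ge Mb,\tag{4}$$

*then every stationary distribution is a mixture of the three single-species configurations.*

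**Theorem 2 (growth, all rates).** *For all rates and every seed,*

$$\langle S_q(t)\rangle\asymp t^{d(1-q)}\qquad(q<1),\tag{5}$$

*while $\langle S_1\rangle\asymp\ln t$ and $S_q$ is bounded for $q>1$. Thus $\langle S_q\rangle\asymp t$ if and only if $q=1-1/d$.*

**Theorem 3 (growth, single runs).** *Take $\delta,M$ as in Theorem 1 and assume one of the following:*

*(i) $k_2>k_s$;*

*(ii) $k_2\le(1-\delta)k_s$ and $k_1\ge Mk_s$;*

*(iii) $k_1\le(1-\delta)k_2$ and $k_s\ge Mk_2$.*

*Then, from every seed and with probability one, either $X_1$ dies out or $S_q(t)\asymp t^{d(1-q)}$ for all $q<1$. In case (ii), $X_2$ dies out almost surely, and almost every run in which $X_1$ survives has*

$$\lim_{t\to\infty}\frac{S_{1-1/d}(t)}{t}=d\,k_2\left(\frac{\omega}{l^D}\right)^{1/d},\tag{6}$$

*where $\omega$ is a constant of the lattice, defined below.*

We first recall how a single species spreads. A *path* of a species moves forward in time, waiting at sites or following arrows of that species, whatever the configuration. Every particle has an ancestry, which is a path occupied throughout by its species. The *cluster* $\xi_\tau(y,s)$ is the set reached at time $s+\tau$ by paths from the space-time point $(y,s)$. Below, $K$ and $\kappa$ are positive constants which may change from line to line.

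There is a norm $\|\cdot\|$ on the $d$ unbounded coordinates, with lattice balls $U(y,\rho)$, which has the following property. For every $\epsilon>0$ and $R>0$, outside an event of probability $Ke^{-\kappa R}$,

$$U\big(y,(1-\epsilon)k\tau-R\big)\subset\xi_\tau(y,s)\subset U\big(y,(1+\epsilon)k\tau+R\big)\quad\text{for all }\tau\ge0.\tag{7}$$

The constant $\omega$ is defined by $|U(y,\rho)|\sim\omega\rho^d$.

Equation (7) is a standard form of Richardson's shape theorem [12]. We include a derivation which covers stripes. By rescaling time take $k=1$, and let $y=0$. The arrival times $\mathcal T(x)$ are distributed as first-passage times with independent exponential edge weights of mean $2D$. Subadditivity gives $\langle\mathcal T(x)\rangle=\|x\|+o(|x|)$, and path counting shows that the norm is nondegenerate [12]. Write each weight as $D(g^2+g'^2)$, with $g,g'$ standard Gaussians. Then $\sqrt{\mathcal T(x)}$ is an infimum of $\sqrt D$-Lipschitz functions of these variables. By Gaussian concentration [13], it deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2D}$. Hence $|\mathcal T(x)-\|x\||\ge\epsilon(\|x\|+R)/2$ has probability at most $Ke^{-\kappa(\|x\|+R)}$. Summing over $x$ gives (7).

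By reversal of the arrows, (7) also holds for clusters run backward in time. A union bound over starting sites and integer starting times gives the *speed bound*: outside an event of probability $KT^{d+1}e^{-\kappa R}$, no path starting in a given space-time region of linear size $O(T)$ travels more than $(1+\epsilon)k\tau+R$ in a time $\tau$. Applied to final pieces of paths, it also controls those which enter the region from outside.

We now come to the main step. A *line* is a $\mathsf B$ path which is occupied by $\mathsf B$ at all its times. In particular, a site which remains $\mathsf B$ is a line. If $a$ were infinite, one contact with $\mathsf A$ would destroy a whole $\mathsf B$ domain, so the domain around a long line would have grown freely. The next statement says that this remains true for finite $a$ over arbitrarily long times.

**Proposition.** *Let $b=1$, $c\le1-\delta$ and $\theta>0$. There is $a_0$, depending only on $\delta$, $\theta$ and the lattice, such that the following holds for $a\ge a_0$, any initial configuration and all large $T$, outside an event of probability $KT^{-3(d+1)}$. If a line runs from $(y,s)$ to time $t$, with $\|y\|\le T$ and $0\le s<t\le T$, then the site $x$ is $\mathsf B$ at time $r$ whenever*

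$$s+\|x-y\|+\theta T\le r\le t-\theta T.\tag{8}$$

The proof is an induction over scales which tolerates one group of errors per block, a general scheme familiar from the work of Gács [14]. The errors are repaired by a *return rule*: if a site is $\mathsf B$ at two times and no $\mathsf C$ reaches it in between, then it is $\mathsf B$ throughout. Indeed, the only way back is $\mathsf B\to\mathsf A\to\mathsf C\to\mathsf B$.

Put $\epsilon=\min(\theta/4,\delta/100)$ and define scales and speeds by

$$h_{n+1}=h_n^{3/2},\qquad v_0=1-\epsilon,\qquad v_{n+1}=v_n-h_n^{-1/3}.$$

We take $h_0$ large, so that in particular $v_n\ge1-2\epsilon$ for all $n$. A point $(y,s)$ is *$n$-bad* if one of the following implications fails, with $h=h_n$:

(T1) If $y$ is $\mathsf B$ throughout $[s,s+(1+\epsilon)h]$, then all of $U(y,v_nh)$ is $\mathsf B$ at time $s+h$.

(T2) If a line runs from $(y,s)$ to time $s+8h$, then $y$ is $\mathsf B$ throughout $[s+h,s+3h]$.

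Let $P_n$ be the supremum, over initial configurations and sites $y$, of the probability that $(y,s)$ is $n$-bad for some $s\in[0,1]$. We shall prove

$$P_n\le h_n^{-8(d+1)}.\tag{9}$$

The constants in the induction depend on neither $a$ nor $h_0$. We may therefore choose $h_0$ first and $a_0$ afterwards.

Consider $n=0$, the set $\Lambda=U(y,10h_0)$, and times up to $9h_0$. By (7), except with probability $Ke^{-\kappa h_0}$, the $\mathsf B$ cluster of every $(y,s)$ with $s\in[0,1]$ stays in $\Lambda$ and contains $U(y,v_0h_0)$ at time $s+h_0$.

Say that $\Lambda$ *burns* while one of its $\mathsf B$ sites has an $\mathsf A$ neighbor. During burning, reactions $\mathsf B\to\mathsf A$ occur in $\Lambda$ at rate at least $a/2D$. Each uses up a $\mathsf B$ which was present initially or was brought by an arrow, so their mean number is at most $|\Lambda|(1+9h_0)$. The mean burning time is therefore at most $2D|\Lambda|(1+9h_0)/a$. Arrows of $\mathsf B$ and $\mathsf C$ point into $\Lambda$ at total rate at most $2|\Lambda|$. Hence, with probability tending to one as $a\to\infty$, the total burning time is less than 1 and no such arrow finds $\Lambda$ burning. This is uniform in the initial configuration.

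On these events, let $y$ be $\mathsf B$ at time $s$. Its cluster is connected. It is entirely $\mathsf B$ until one of its sites turns $\mathsf A$, because a $\mathsf B$ arrow leaving it never finds an $\mathsf A$. From that moment $\Lambda$ burns until the whole cluster is $\mathsf A$, and meanwhile the cluster cannot grow and none of its sites can turn $\mathsf C$. All lines from $(y,s)$ thus end within one time unit. So if a line lasts until time $t$, the cluster is entirely $\mathsf B$ up to time $t-1$. This gives (T1) and (T2), and proves (9) for $n=0$.

For the induction, write $h=h_n$ and use the speed bound for $\mathsf B$ and $\mathsf C$ with $R=h/10$. Away from bad points, (T1) gives the *step rule*

$$z\text{ is }\mathsf B\text{ on }[r,r'],\quad\|z'-z\|\le v_nh\quad\Longrightarrow\quad z'\text{ is }\mathsf B\text{ on }[r+h,\,r'-\epsilon h].\tag{10}$$

**Lemma.** *Let a line run from $(y,s)$ to time $t$, with $t-s\le h^2$. Assume the speed bound, and that $U(y,2(t-s))\times[s,t)$ contains no $n$-bad point. Then $x$ is $\mathsf B$ at time $r$ whenever*

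$$s+\|x-y\|/v_n+Kh\le r\le t-3\epsilon(t-s)-Kh.\tag{11}$$

To see this we may assume $t-s\ge8h$. Let $y_j$ be the position of the line at time $s_j=s+jh/2$, and let $J$ be the last index with $s_J+8h\le t$. By (T2), $y_j$ is $\mathsf B$ on $[s_j+h,s_j+3h]$ for $j\le J$. By the speed bound, $\|y_j-y_{j+1}\|\le v_nh$.

We claim that $y_j$ is $\mathsf B$ on $[s_j+h,t_j]$, where $t_j=s_J+3h-(J-j)\epsilon h$. This holds for $j=J$. If it holds for $j+1$, then (10) makes $y_j$ a $\mathsf B$ on $[s_j+5h/2,t_j]$, which overlaps the interval already known. The claim follows. Thus $y$ is $\mathsf B$ on $[s+h,t_0]$, and $t_0\ge t-2\epsilon(t-s)-6h$.

If the interval (11) is not empty, then $\|x-y\|/v_n\le t-s\le h^2$. We can therefore join $y$ to $x$ by $\|x-y\|/(v_nh)+O(1)$ steps of length at most $v_nh$, rounding to the lattice included. Applying (10) at each step proves the Lemma.

Now put $h'=h_{n+1}$ and consider the block $U(y,30h')\times[0,9h']$. Whether a point is $n$-bad is decided within a time $8h$. By the Markov property, the probability of two $n$-bad points in the block more than $9h$ apart in time is at most $(Kh'^{\,d+1}P_n)^2$. Suppose that there is no such pair and that the speed bound holds in the block. We show that no $(y,s)$ with $s\in[0,1]$ is then $(n+1)$-bad. Shift time so that $s=0$. The $n$-bad times from then on lie in one interval $[w,w')$, with $w\ge0$ and $w'=w+10h$.

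We check (T1) first. Rule (10) is unaffected if $r\ge w'$ or $r'\le w$. It also holds if $r\le w-30h$ and $r'\ge w'+2h$, for the following reason. The good starting times make $z'$ a $\mathsf B$ on $[r+h,w]$ and on $[w'+h,r'-\epsilon h]$. Twenty applications of (10), starting from the interval $[w-30h,w]$, make all of $U(z,19h)$ $\mathsf B$ at time $w-h$. To reach $z'$ by time $w'+h$, a $\mathsf C$ would have to travel $18h$ in a time $12h$. The speed bound forbids this, and the return rule fills the gap.

Start now from $y$ and the interval $[0,(1+\epsilon)h']$, and apply (10) repeatedly. Before each step, move the left end up to $w'$ if it lies in $(w-30h,w')$, and move the right end down to $w$ if it lies in $(w,w'+2h)$. One of the three valid cases then applies. Each adjustment is needed at most once, so the site reached after $j$ steps is $\mathsf B$ on

$$[\,jh+40h,\ (1+\epsilon)h'-j\epsilon h-12h\,].$$

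This interval contains $h'$ if $j\le h'/h-12/\epsilon$. Such chains reach every site within distance $v_nh'-O(h)\ge v_{n+1}h'$ of $y$, which proves (T1) at level $n+1$.

We next check (T2), which is where $c<b$ matters. Let a line run from $(y,0)$ to time $8h'$. If $w\ge3.2h'$, the Lemma on $[0,3.2h']$ makes $y$ a $\mathsf B$ on $[h',3h']$, as required. Otherwise we apply the Lemma on $[w',8h']$. At time $w'$ the line is within $(1+\epsilon)w+O(h)$ of $y$. Hence $y$ is $\mathsf B$ on $[r_2,7h']$, where

$$r_2=(2+4\epsilon)w+O(h)<7h'.$$

If $w\le h'/3$, then $r_2\le h'$ and we are done.

In the remaining case we also apply the Lemma on $[0,w]$. It makes $y$ a $\mathsf B$ on $[Kh,r_1]$, with $r_1=(1-3\epsilon)w-Kh$. It also shows that at time $r_1$ the ball of radius $(1-5\epsilon)w-O(h)$ around $y$ is entirely $\mathsf B$. Between $r_1$ and $r_2$ a $\mathsf C$ travels at most

$$(1-\delta+\epsilon)(1+7\epsilon)w+O(h)\le(1-\delta+8\epsilon)w+O(h).\tag{12}$$

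This is less than the radius, since $\delta\ge100\epsilon$ and $w>h^{3/2}/3$. By the return rule $y$ is $\mathsf B$ on all of $[Kh,7h']$, which proves (T2).

We have obtained

$$P_{n+1}\le\big(Kh_{n+1}^{d+1}P_n\big)^2+Kh_{n+1}^{d+1}e^{-\kappa h_n}.\tag{13}$$

Under (9) the first term is at most $K^2h_{n+1}^{-26(d+1)/3}$. Since $26/3>8$, Eq. (9) propagates when $h_0$ is large.

Finally, given $T$, choose $n$ with $h_n^{4/3}\le T<h_n^2$. Except with probability $KT^{-3(d+1)}$, the region $U(0,3T)\times[0,T]$ obeys the speed bound and contains no $n$-bad point. Then (11) implies (8), because $1/v_n\le1+3\epsilon$ and $Kh_n\le\epsilon T$. The Proposition is proved.

Consider now the "domain formation mode", in which the whole lattice may be populated. Set $b=1$. Let $N$ be such that, among any $N$ vectors of norm at most 2, two are within distance $1/2$. Put $\eta=\delta/(100N)$, and let $M$ be the $a_0$ of the Proposition for $\theta=\eta/2$. We claim that, with probability tending to one as $H\to\infty$, the interval $[H,2H]$ contains a subinterval of length $\eta H$ on which the origin is either always $\mathsf B$ or never $\mathsf B$.

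We may assume the conclusion of the Proposition with $T=2H$. We may also assume that, in a time $\tau\le H$, paths of $\mathsf B$ travel at most $\tau+\eta H$ and paths of $\mathsf C$ at most $(1-\delta)\tau+\eta H$. Divide $[H,2H]$ into $2N$ equal parts. If the origin is never $\mathsf B$ in one part, the claim holds. Otherwise it is $\mathsf B$ at times $t_1<\dots<t_N$ which are at least $H/2N$ apart. Let $y_i$ be the position of the corresponding ancestor at time $t_i-H$. Then $\|y_i\|\le(1+\eta)H$, and by (8)

$$U\big(y_i,(1-2\eta)H\big)\ \text{ is entirely }\mathsf B\text{ at time }t_i-\eta H.\tag{14}$$

Choose $i<j$ with $\|y_i-y_j\|\le H/2$. Put $\Delta=t_j-t_i$ and $\lambda=(1-\delta/2)\Delta/H$, so that $1/4N\le\lambda\le1$ and $\delta\Delta/2\ge25\eta H$. Let $x$ be a site nearest to $\lambda y_i$. Then

$$\|x-y_j\|\le\lambda\|y_i-y_j\|+(1-\lambda)\|y_j\|+O(1)\le(1-\lambda/2+\eta)H+O(1),$$

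so $x$ belongs to the $j$th ball (14). It lies in the $i$th ball at depth at least $(1-\delta/2)\Delta-3\eta H-O(1)$. This exceeds the distance $(1-\delta)\Delta+\eta H$ which a $\mathsf C$ can travel in time $\Delta$. By the return rule, $x$ is $\mathsf B$ throughout $[t_i-\eta H,t_j-\eta H]$.

This is itself a line. Applying (8) to it makes the origin $\mathsf B$ on $[t_i+\|x\|,t_j-2\eta H]$. The length of this interval is at least $\delta\Delta/2-3\eta H-O(1)\ge\eta H$, which proves the claim.

Now let the process be stationary. By Birkhoff's theorem the fraction of time for which the origin is $\mathsf B$ has a limit $f$. If $0<f<1$, the subintervals just found cannot exist for large $H$. Hence $f\in\{0,1\}$ almost surely. Since $f$ is the conditional probability, given the invariant events, that the origin is $\mathsf B$ at any fixed time, the origin never enters or leaves the state $\mathsf B$. The same holds at every site, so there are no neighboring pairs $\mathsf{AB}$ or $\mathsf{BC}$. The only reaction left is $\mathsf A\to\mathsf C$, and stationarity then excludes pairs $\mathsf{AC}$ as well. This proves Theorem 1.

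For $d=D=2$ this answers Problem 7 of [10] in the negative. Moreover, limit points of time-averaged distributions are stationary [15]. So under (4), from any initial state, the time-averaged probability that two given neighbors differ tends to zero.

We turn to the "nucleus growth mode" and the "stripe growth mode", which we treat together. Every site which is not $S$ lies in the $X_1$ cluster of some site of the seed. By (7), $n_1(t)\le K(1+t+R)^d$ for all $t$, with a random $R$ which has an exponential tail. Equation (3) then gives all the upper bounds in Theorems 2 and 3.

Suppose that $X_2$ dies out while $X_1$ is still present. From then on, the set of $X_1$ sites is a finite union of clusters. By (7), $n_1\sim\omega(k_2t)^d$, and all but $o(t^d)$ of the occupied windows are full. Therefore, almost surely on this event,

$$S_q(t)\sim\frac1{1-q}\left(\frac{\omega k_2^d\,t^d}{l^D}\right)^{1-q}\quad(q<1),\qquad S_1(t)\sim d\ln t.\tag{15}$$

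This event has positive probability for all rates and every seed. Indeed, repeat the following move while some $X_2$ remains. If an $X_2$ touches an $S$, let it desorb. Otherwise all outside neighbors of the finite set of $X_2$ sites are $X_1$. There are at least two of them, and we let $X_2$ convert one. Each move lowers $2n_1+n_2$, where $n_2$ counts the $X_2$ particles, and keeps $n_1\ge1$. A finite sequence of reactions thus removes $X_2$ and spares $X_1$. Since $S_q\ge0$, Eq. (15) and Fatou's lemma give the lower bounds. This proves Theorem 2.

For cases (ii) and (iii) of Theorem 3, set $b=1$ and suppose that $\mathsf B$ survives forever. For each integer $T$, a line then runs from the seed to time $T$. By the Borel-Cantelli lemma, the conclusion of the Proposition holds almost surely for all large integers $T$. Taking $T=\lceil2r\rceil$, we find that at every large time $r$ a ball of radius $(1-\delta/2)r$, centered in the seed, is entirely $\mathsf B$.

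In case (iii) we have $(\mathsf A,\mathsf B,\mathsf C)=(X_2,X_1,S)$. So $n_1(r)\ge\kappa r^d$, and Eq. (3) gives the result. In case (ii) we have $(\mathsf A,\mathsf B,\mathsf C)=(S,X_2,X_1)$. All sites other than $S$ lie within distance $(1-\delta+o(1))r$ of the seed, so the ball cannot exist. Hence $X_2$ dies out almost surely, and (15) gives the result, including Eq. (6).

For case (i), set $k_2=1$ and $k_s=1-\gamma$, with $0<\gamma<1$. If $X_1$ survives, it almost surely leaves every bounded set. Otherwise the process would stay forever in a finite set of seeds, from each of which it can escape by the moves above. Consider the first time at which a site $x$ with $\|x\|\ge m$ becomes $X_1$, for $m$ beyond the seed, and restart the clock. All $X_2$ particles have norm less than $\|x\|$. We show that $\liminf n_1/t^d>0$ with a conditional probability bounded below, uniformly in $m$ and in the configuration.

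Put $\mu=\gamma/20$ and $t_i=i^2$, and let $z_i$ be a site nearest to $x+(1-\gamma/3)t_i\,x/\|x\|$. Define two events:

- $E_i$: the $X_1$ cluster of $(z_i,t_i)$ obeys (7) with $\epsilon=\gamma/10$ and $R=\gamma i/10$.
- $F_i$: no $X_2$ path starting in $U(0,\|x\|)$ at time 0 reaches $U(z_i,2\mu t_i)$ by time $(1+\mu)t_i$.

For large $i$ these two balls are at least $(1-\gamma/2)t_i$ apart, whereas $(1+\gamma/10)k_s(1+\mu)\le1-4\gamma/5$. By (7) and its backward form, $E_i\cap F_i$ fails with probability at most $Ke^{-\kappa i}$. Fix a large $I$ such that these bounds sum to less than $1/2$ over $i\ge I$.

Suppose that $z_i$ is $X_1$ at time $t_i$ and that $E_i\cap F_i$ holds. Up to time $(1+\mu)t_i$ its cluster stays in $U(z_i,2\mu t_i)$, which is free of $X_2$, so the cluster is entirely $X_1$. It contains $z_{i+1}$ at time $t_{i+1}$, which continues the induction. It also contains $U(z_i,\mu t_i/4)$ throughout $[(1+\mu/2)t_i,(1+\mu)t_i]$. These intervals cover all large times, so $n_1(t)\ge\kappa t^d$.

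To start the induction, join $x$ to $z_I$ by a lattice route of length $O(I^2)$ along which no unbounded coordinate decreases in absolute value. The norm is invariant under coordinate reflections, so it does not decrease along the route. The route is therefore free of $X_2$. With probability at least some $p(I)>0$, arrows of $X_1$ traverse it in order before time $t_I$, and no $X_2$ arrow points into it during $[0,t_I]$. Then $z_I$ is $X_1$ at time $t_I$. Conditioning on this leaves the events $E_i$ unaffected and can only favor the $F_i$, since it deletes $X_2$ arrows.

The required conditional probability is thus at least $p(I)/2$ for every $m$. By Lévy's zero-one law, as $m\to\infty$ it converges to the indicator of the event $\liminf n_1/t^d>0$. This event therefore holds in almost every run in which $X_1$ survives, and Eq. (3) completes the proof of Theorem 3.

In summary, $q=1-1/d$ is the entropic index of the mean LLV entropy in every dimension and for all rates. It also governs almost every surviving run when $k_2>k_s$, and for five of the six orderings of widely separated rates. Under (4) the model has no mixed stationary state at all, yet the index is unchanged, which confirms the view of [5] that it reflects the dimension of growth and not the domain pattern. At the equal rates simulated in [4,5] we have proved the law in the mean and with positive probability, but not for almost every surviving run, since our lower bound there comes from runs in which $X_2$ disappears. That question remains open, as does a proof that coexistence occurs for some rates.
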